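\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem*{gapthm}{Gap Forcing Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ultra}[theorem]{Ultrafilter Theorem}
\newtheorem{survival}[theorem]{Survival Lemma}
\newtheorem{necessity}[theorem]{Necessity Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\tail}{\mathrm{tail}}
\renewcommand{\refname}{Bibliography}

\title{Universal Indestructibility with\\ Many Strongly Compact Cardinals}
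\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a hypercompact cardinal, we construct a model of universal indestructibility with a supercompact cardinal that is a limit of indestructibly strongly compact cardinals. In particular, universal indestructibility is consistent with a proper class of strongly compact cardinals. The hypothesis is optimal for gap forcing: if such forcing makes $\kappa$ supercompact in a model of universal indestructibility, then $\kappa$ was hypercompact in the ground model.
\end{abstract}

Laver \cite{Lav78} showed how to protect a supercompact cardinal $\kappa$ from all ${<}\kappa$-directed closed forcing. Apter and Hamkins \cite{AH99} extended this protection to every degree of supercompactness of every cardinal. They say that \emph{universal indestructibility} holds if, whenever $\gamma$ is $\lambda$-supercompact, it remains so after any ${<}\gamma$-directed closed forcing. From a high-jump cardinal they obtained a model of this principle with a supercompact cardinal. They also proved that the principle leaves no room for a second one, since under it no cardinal is $\lambda^+$-supercompact for a measurable $\lambda$ above it. We show here that it places no such limit on the strongly compact cardinals.

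\begin{main}
If there is a hypercompact cardinal, then there is a transitive model of {\rm ZFC} with a supercompact cardinal $\kappa$ in which the following hold.
\begin{enumerate}
\item Universal indestructibility holds. The weakly compact and the Ramsey cardinals are indestructible as well.
\item The strongly compact cardinals are unbounded in $\kappa$, and every measurable limit $\gamma$ of strongly compact cardinals remains strongly compact after any ${<}\gamma$-directed closed forcing. Such $\gamma$ form a set of measure one for a normal measure on $\kappa$.
\item If $\gamma$ is $\lambda$-strongly compact and $\lambda^\gamma=\lambda$, then it remains so after any ${<}\gamma$-directed closed forcing that adds no $\gamma$-sequences of ordinals.
\end{enumerate}
\end{main}

The hypothesis of \cite{AH99} has been lowered twice by Apter and Sargsyan. In \cite{AS07} they used a cardinal that is Woodin for supercompactness. In \cite{AS10} they found the exact strength of a weak form of the principle for strongness, and indicated how the method carries over to supercompactness. The corresponding hypothesis is a hypercompact cardinal (see also \cite{Apt12}), and we regard its sufficiency for the conclusion of \cite{AH99} as their result. Perlmutter \cite{Per15} showed that the three hypotheses strictly decrease in consistency strength. We shall prove that gap forcing cannot lower the hypothesis any further, even for the original conclusion.

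As for the conclusion, Apter \cite{Apt05} obtained universal indestructibility with two strongly compact cardinals. In his model all degrees of strong compactness are fully indestructible too, which is more than statement 3 gives. Apter and Sargsyan \cite{AS08} obtained universal indestructibility with two non-supercompact strongly compact cardinals, and also with one strongly compact cardinal and a proper class of measurable cardinals. The related models of \cite{Sar09} and \cite{Apt22}, in which the first measurable cardinals are strongly compact and partly indestructible, concern finitely many cardinals. We know of no earlier model of universal indestructibility with infinitely many strongly compact cardinals.

We use the following conventions. The degree $\lambda\geq\gamma$ in ``$\lambda$-supercompact'' is a fixed ordinal, and $\gamma$ is $\gamma$-supercompact just when it is measurable. A forcing notion counts as closed, or directed closed, to a given degree if it has a dense subset with that property. A property of $\gamma$ is \emph{indestructible} if every ${<}\gamma$-directed closed forcing, the trivial one included, forces it. For the standard facts on reverse Easton iterations and on lifting embeddings, see \cite{Cum10}.

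The difficulty in the Main Theorem is that a strongly compact cardinal $\gamma<\kappa$ has infinitely many measurable cardinals above it, and its supercompactness cannot reach past any of them. Magidor's way of preserving strong compactness without supercompactness (see \cite{AC00}) follows a supercompactness embedding by a further ultrapower for each measurable cardinal that has to be hidden, and it handles finitely many. We shall hide them all at once, by adding many Cohen subsets to $\gamma$. To return from that extension we need a $\gamma$-complete ultrafilter on the Cohen algebra, and the main new point is that such an ultrafilter can be found without full strong compactness. We begin with this.

Let $\gamma$ be inaccessible. Let $\Sh_\gamma$ consist of the closed bounded subsets of $\gamma$ that contain no inaccessible cardinal, ordered by end-extension. For a set $x$, let $\Add(\gamma,x)$ consist of the partial functions from $x\times\gamma$ to $2$ of size less than $\gamma$. Put
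\[
\K_{\gamma,x}=\Sh_\gamma\times\Add(\gamma,x),
\]
and let $\B_{\gamma,x}$ be its Boolean completion. For $y\subseteq x$ we regard $\B_{\gamma,y}$ as a complete subalgebra of $\B_{\gamma,x}$. We need three facts, in which $\lambda\geq\gamma$.
\begin{enumerate}
\item[(K1)] $\K_{\gamma,x}$ is ${\leq}\beta$-directed closed for every $\beta<\gamma$. The conditions whose first coordinate has maximum above $\beta$ form a suitable dense set, because a limit ordinal above $\beta$ of cofinality at most $\beta$ is singular.
\item[(K2)] $\K_{\gamma,\lambda}$ is $\gamma^+$-c.c., by the $\Delta$-system lemma. Hence $|\B_{\gamma,\lambda}|\leq\lambda^\gamma$, and $\B_{\gamma,\lambda}$ is the union of the algebras $\B_{\gamma,y}$ for $y\in[\lambda]^\gamma$.
\item[(K3)] $\K_{\gamma,\lambda}$ forces that $\gamma$ is not Mahlo and that $2^\gamma\geq|\lambda|$.
\end{enumerate}
The first lemma is a case of a standard fact about distributive algebras (see \cite{HS12}).

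\begin{lemma}\label{easy}
If $\gamma$ is $\lambda^\gamma$-strongly compact, then $\B_{\gamma,\lambda}$ has a $\gamma$-complete ultrafilter.
\end{lemma}

\begin{proof}
Write $\B=\B_{\gamma,\lambda}$. By (K2) there are $j:V\to M$ with critical point $\gamma$ and $s\in M$ such that $j[\B]\subseteq s\subseteq j(\B)$ and $|s|^M<j(\gamma)$. By (K1) in $M$, some condition $p\in j(\K_{\gamma,\lambda})$ decides every element of $s$. Since $j$ preserves meets of fewer than $\gamma$ elements, $\{b\in\B\mid p\leq j(b)\}$ is a $\gamma$-complete ultrafilter.
\end{proof}

Call an inaccessible cardinal $\gamma$ \emph{latently compact} if, for every $\lambda\geq\gamma$, the poset $\K_{\gamma,\lambda}$ forces that there is a fine $\gamma$-complete ultrafilter on the algebra of ground model subsets of $P_\gamma\lambda$. For such cardinals, Lemma \ref{easy} has a converse.

\begin{lemma}\label{descend}
If $\gamma$ is latently compact and $\B_{\gamma,\lambda}$ has a $\gamma$-complete ultrafilter, then $\gamma$ is $\lambda$-strongly compact.
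\end{lemma}

\begin{proof}
Let $F$ be the ultrafilter on $\B_{\gamma,\lambda}$, and let $\dot U$ name an ultrafilter as in the definition. The map sending $X\subseteq P_\gamma\lambda$ to the Boolean value of $\check X\in\dot U$ preserves complements and meets of fewer than $\gamma$ sets. It sends each set $\{x\mid\alpha\in x\}$, for $\alpha<\lambda$, to $1$. So the preimage of $F$ is a fine measure on $P_\gamma\lambda$.
\end{proof}

In the next theorem the closure of the target model does not depend on $\lambda$. Only the image of the critical point has to grow.

\begin{ultra}\label{ultra}
Suppose that $\lambda\geq\gamma$ and that $i:V\to M$ is an elementary embedding with critical point $\gamma$, such that $M$ is closed under $2^\gamma$-sequences and $i(\gamma)>\lambda^\gamma$. Then $\B_{\gamma,\lambda}$ has a $\gamma$-complete ultrafilter.
\end{ultra}

\begin{proof}
Write $\B_x$ for $\B_{\gamma,x}$, and let $\C=\B_{\gamma\times\gamma}$, which is isomorphic to $\B_\gamma$. The embedding shows that $\gamma$ is $2^\gamma$-supercompact, so by Lemma \ref{easy} there is a $\gamma$-complete ultrafilter $F$ on $\C$. We shall map $\B_\lambda$ into $i(\C)$ and pull back $i(F)$. To do so, we pack the relevant coordinates of $i(\B_\lambda)$ into $i(\gamma)\times i(\gamma)$ by an injection whose small pieces lie in $M$.

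Enumerate $[\lambda]^\gamma$ as $\langle x_\xi\mid\xi<\lambda^\gamma\rangle$ and fix bijections $e_\xi:x_\xi\to\gamma$. Let $Y=\bigcup_\xi i(x_\xi)$. For $a\in Y$, let $\xi(a)$ be the least $\xi$ with $a\in i(x_\xi)$, and put
\[
\pi(a)=\bigl\langle\,\xi(a),\ i(e_{\xi(a)})(a)\,\bigr\rangle .
\]
Each $i(e_\xi)$ is injective and $\lambda^\gamma<i(\gamma)$, so $\pi$ is an injection of $Y$ into $i(\gamma)\times i(\gamma)$.

We claim that $\pi\restriction i(y)\in M$ for every $y\in[\lambda]^\gamma$. Let $T$ be the set of those $\xi$ such that $x_\xi\cap y\neq x_\zeta\cap y$ for all $\zeta<\xi$. Since $y$ has only $2^\gamma$ subsets, $|T|\leq 2^\gamma$. If $x_\xi\cap y=x_\zeta\cap y$, then $i(x_\xi)\cap i(y)=i(x_\zeta)\cap i(y)$. It follows that $\xi(a)\in T$ for every $a\in i(y)$, and so $\xi(a)$ is the least $\xi\in T$ with $a\in i(x_\xi)$. Thus $\pi\restriction i(y)$ is definable from $i(y)$ and the set
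\[
\{\,\langle\xi,\ i(x_\xi),\ i(e_\xi)\rangle\mid\xi\in T\,\}.
\]
This is a subset of $M$ of size at most $2^\gamma$, so it belongs to $M$. The claim follows.

In $M$, the injection $\pi\restriction i(y)$ induces a complete embedding $\pi_y:i(\B_y)\to i(\C)$, which fixes the factor $i(\Sh_\gamma)$ and relabels the Cohen coordinates. If $y\subseteq y'$, then $\pi_y$ and $\pi_{y'}\restriction i(\B_y)$ are complete embeddings in $M$ that agree on conditions, so they are equal. By (K2), we may therefore define $h:\B_\lambda\to i(\C)$ by
\[
h(b)=\pi_y(i(b))\qquad\text{for any $y\in[\lambda]^\gamma$ with $b\in\B_y$.}
\]
Any collection of fewer than $\gamma$ elements of $\B_\lambda$ lies in a single $\B_y$. Hence $h$ is a Boolean homomorphism that preserves meets of fewer than $\gamma$ elements. The ultrafilter $i(F)$ is $i(\gamma)$-complete in $M$, and $M$ contains all ${<}\gamma$-sequences of its elements. So $h^{-1}[i(F)]$ is a $\gamma$-complete ultrafilter on $\B_\lambda$.
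\end{proof}

\begin{corollary}\label{criterion}
If $\gamma$ is latently compact, $2^\gamma$-supercompact and a limit of strong cardinals, then $\gamma$ is strongly compact.
\end{corollary}

\begin{proof}
We use the fact that a strong cardinal $\delta$ is tall \cite{Ham09}: there are embeddings with critical point $\delta$ that send $\delta$ arbitrarily high and have target closed under $\delta$-sequences.

Fix $\lambda\geq\gamma$, and let $i_0:V\to M_0$ be the ultrapower by a normal fine measure on $P_\gamma(2^\gamma)$. By elementarity, some $\delta$ between $2^\gamma$ and $i_0(\gamma)$ is strong in $M_0$. In $M_0$, take $i_1:M_0\to M$ with critical point $\delta$, such that $i_1(\delta)>(\lambda^\gamma)^V$ and $M$ is closed under $\delta$-sequences in $M_0$. Every $2^\gamma$-sequence of elements of $M$ lies in $M_0$, and hence in $M$. So Theorem \ref{ultra} applies to $i_1\circ i_0$, and $\gamma$ is $\lambda$-strongly compact by Lemma \ref{descend}.
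\end{proof}

Below a supercompact cardinal, the last two hypotheses of Corollary \ref{criterion} hold often. Our task is therefore to obtain universal indestructibility while making every measurable cardinal latently compact.

We take the definition of hypercompactness from \cite{Per15}. A cardinal $\kappa$ is \emph{$\alpha$-hypercompact} if, for every $\beta<\alpha$, there are arbitrarily large $\theta$ and normal fine measures $U$ on $P_\kappa\theta$ such that $\kappa$ is $\beta$-hypercompact in the ultrapower by $U$. It is \emph{hypercompact} if it is $\alpha$-hypercompact for every $\alpha$. Thus $0$-hypercompactness is vacuous, $1$-hypercompactness is supercompactness, and the notions grow stronger with $\alpha$. For $\theta\geq\beta$, the requirement on $U$ says that
\begin{equation}\label{los}
\{\,x\in P_\kappa\theta\mid x\cap\kappa\text{ is }\ot(x\cap\beta)\text{-hypercompact}\,\}\in U.
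\end{equation}
This refers only to pairs of ordinals below $\kappa$, so the definition is a first-order recursion on $\kappa$.

Our forcing is a version of the trial by fire of \cite{AH99}, in which each cardinal loses as much strength as can be taken from it. We subject an inaccessible cardinal $\gamma$ to a sequence of \emph{tests}, indexed by the ordinals.
\begin{itemize}
\item Test $0$ is that $\gamma$ is latently compact.
\item Test $1$ is that $\gamma$ is weakly compact, and test $2$ is that $\gamma$ is Ramsey.
\item Test $\ell$, for $\ell\geq3$, is that $\gamma$ is $\max(\gamma,\ell)$-supercompact.
\end{itemize}
If $0<\ell<\ell'$, then passing test $\ell'$ implies passing test $\ell$. An \emph{attack} on $\gamma$ at level $\ell$ is a pair $(\Q,\lambda)$, where every directed subset of $\Q$ of size less than $\gamma$ has a lower bound, and one of the following holds.
\begin{itemize}
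\item $\ell>0$, $\lambda=\max(\gamma,\ell)$, and $\Q$ forces that $\gamma$ fails test $\ell$.
\item $\ell=0$, $\lambda\geq\gamma$, and $\Q$ forces that $\lambda$ is a counterexample to the latent compactness of $\gamma$.
\end{itemize}
By restricting a poset to a dense set below a condition, one sees that $\gamma$ passes test $\ell$ indestructibly just when there is no attack at level $\ell$. Whether a pair is an attack depends only on $V_\theta$, for any beth fixed point $\theta$ above its rank. In particular, the existence of an attack at a given level is a $\Sigma_2$ statement.

A \emph{trial} is an iteration with direct limits at inaccessible stages and inverse limits elsewhere, built as follows. It adds a Cohen real at stage $0$, and afterwards it is trivial except at the \emph{active} stages. Each active stage $\beta$ will determine an ordinal $\theta_\beta>\beta$. A stage $\gamma$ is active if $\gamma$ is Mahlo in $V$ and $\theta_\beta<\gamma$ for every active $\beta<\gamma$. In that case we say that $\P_\gamma$ \emph{reaches} $\gamma$. It will then be a $\gamma$-c.c.\ subset of $V_\gamma$ that preserves the inaccessibility of $\gamma$.

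Suppose that $\gamma$ is active. Let $\delta$ be the least inaccessible cardinal above $\gamma$, or $\infty$ if there is none. If some condition in $\P_\gamma$ forces that there is no attack on $\gamma$ at any level below $\delta$, then the trial \emph{succeeds} at $\gamma$, and stops. Otherwise, in $V[G_\gamma]$, let $\ell_\gamma<\delta$ be the least level at which there is an attack on $\gamma$. Choose an attack $(\Q_\gamma,\lambda_\gamma)$ at this level of least rank, and put
\[
\Q_\gamma^*=
\begin{cases}
\Q_\gamma & \text{if }\ell_\gamma>0,\\
\Q_\gamma*\dot\K_{\gamma,\lambda_\gamma} & \text{if }\ell_\gamma=0.
\end{cases}
\]
In $V$, fix names for these objects, and let $\theta_\gamma$ be the least beth fixed point that is forced to exceed the rank of the attack. The forcing at stage $\gamma$ is
\[
\Q_\gamma^* * \dot{\Coll}(\rho_\gamma^+,\theta_\gamma),
\]
where $\rho_\gamma<\theta_\gamma$ is the size of the power set of $P_\gamma\lambda_\gamma$ after forcing with $\Q_\gamma^*$. We take its name to have rank below any inaccessible cardinal above $\theta_\gamma$. The final collapse, like the one in \cite{AH99}, clears away the large cardinals that the attack has passed over. An active stage $\gamma$ at which the trial continues has two properties.
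\begin{enumerate}
\item[(T1)] The part of the trial that follows $\Q_\gamma^*$ is ${\leq}\rho_\gamma$-directed closed. If $\ell_\gamma>0$, then the whole trial from stage $\gamma$ on is ${<}\gamma$-directed closed in $V[G_\gamma]$.
\item[(T2)] After stage $\gamma$ there are no inaccessible cardinals in $(\gamma,\theta_\gamma]$.
\end{enumerate}
For (T1), note that each later active stage $\gamma'$ lies above $\theta_\gamma$, and that by (K1) the forcing at that stage is ${\leq}\rho_\gamma$-directed closed. Since $\P_{\gamma+1}$ is small relative to the next active stage, the usual factor lemma and closure argument for reverse Easton iterations apply. For (T2), there is no inaccessible cardinal in $(\gamma,\lambda_\gamma]$, because $\lambda_\gamma<\delta$ if $\ell_\gamma>0$, and by (K3) if $\ell_\gamma=0$. An inaccessible cardinal above $\lambda_\gamma$ must exceed $\rho_\gamma^+$, and the cardinals in $(\rho_\gamma^+,\theta_\gamma]$ are collapsed.

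The next lemma combines the lifting argument of \cite{AH99} with an induction on the degree of hypercompactness, in the manner of \cite{AS10}.

\begin{survival}\label{survival}
If a trial $\P$ reaches $\kappa$ and $\kappa$ is $(\ell+1)$-hypercompact, then $\P$ forces that there is no attack on $\kappa$ at level $\ell$.
\end{survival}

\begin{proof}
We argue by induction on $\ell$, for all $\kappa$ and $\P$ at once. Suppose that $G\subseteq\P$ is $V$-generic and that $V[G]$ has an attack on $\kappa$ at level $\ell$. Let $\theta$ be a beth fixed point above its rank. Choose an ultrapower embedding $j:V\to M$ with critical point $\kappa$, such that $j(\kappa)>\theta$, $M$ is closed under $\theta$-sequences, and $\kappa$ is $\ell$-hypercompact in $M$. Then $M[G]$ is closed under $\theta$-sequences in $V[G]$. The two models have the same $V_\theta$, and hence the same attacks of rank below $\theta$.

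In $M$, the iteration $j(\P)$ is a trial reaching $j(\kappa)$. Its initial segment $\P$ reaches $\kappa$, and it does not succeed there. The lemma holds in $V$ for all levels below $\ell$, so by elementarity it holds in $M$ for all levels below $j(\ell)\geq\ell$. Consequently $M[G]$ has no attack on $\kappa$ at a level below $\ell$, while it does have one at level $\ell$ of rank below $\theta$. The attack $(\Q,\lambda)$ that $j(\P)$ chooses at stage $\kappa$ therefore has level $\ell$ and rank below $\theta$. So it is an attack in $V[G]$ as well.

Let $g\subseteq\Q$ be $V[G]$-generic. If $\ell>0$, put $h=g$. If $\ell=0$, then some condition of $\K_{\kappa,\lambda}$ forces over $V[G][g]$ that there is no fine $\kappa$-complete ultrafilter on the algebra $\mathcal P(P_\kappa\lambda)^{V[G][g]}$. In this case let $H$ be $V[G][g]$-generic below that condition, and put $h=g*H$. In either case $h$ is generic for the poset $\Q_\kappa^*$ of $j(\P)$, which has size less than $\theta$. Hence $M[G][h]$ is closed under $\theta$-sequences in $V[G][h]$. These models agree on the size $\rho<\theta$ of the power set of $P_\kappa\lambda$.

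Let $\P_{\tail}$ be the rest of $j(\P)$, beginning with the collapse at stage $\kappa$. Force with it over $V[G][h]$ to obtain $G_{\tail}$, and lift $j$ to $j:V[G]\to M[j(G)]$, where $j(G)=G*h*G_{\tail}$. The model $M[j(G)]$ contains $g$, $j\restriction\theta$, an enumeration of $\Q$ in length less than $\theta$, and the image of this enumeration under $j$. It therefore contains $j[g]$. This is a directed subset of $j(\Q)$ of size less than $j(\kappa)$, so it has a lower bound. Force below that bound over $V[G][h][G_{\tail}]$ to obtain $j(g)$, and lift again to
\[
j:V[G][g]\to M[j(G)][j(g)].
\]
Let $U$ consist of those $X\subseteq P_\kappa\lambda$ in $V[G][g]$ for which $j[\lambda]\in j(X)$. It is a fine $\kappa$-complete ultrafilter on $\mathcal P(P_\kappa\lambda)^{V[G][g]}$, normal with respect to functions in $V[G][g]$.

By (T1), the forcing $\P_{\tail}*j(\Q)$ is ${\leq}\rho$-closed in $M[G][h]$, and so also in $V[G][h]$. Since $U$ is a subset of a set of size at most $\rho$ in $V[G][h]$, we have $U\in V[G][h]$. If $\ell=0$, this contradicts the choice of $H$. If $\ell>0$, it shows that $\kappa$ is $\lambda$-supercompact in $V[G][g]$. Then $\kappa$ passes test $\ell$ there, which contradicts the fact that $(\Q,\lambda)$ is an attack.
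\end{proof}

We can now assemble the model.

\begin{proof}[Proof of the Main Theorem]
Let $\kappa_0$ be hypercompact, and run a trial, making the choices with a well-ordering of $V_{\kappa_0}$. Suppose that the trial continues at an active stage $\gamma<\kappa_0$. Then $\ell_\gamma<\kappa_0$, and $\kappa_0$ is still supercompact in $V[G_\gamma]$, so it is $\Sigma_2$-reflecting there. An attack of least rank at level $\ell_\gamma$ therefore has rank below $\kappa_0$. As $\P_\gamma$ is small, $\theta_\gamma<\kappa_0$. Thus the trial either succeeds below $\kappa_0$ or reaches $\kappa_0$. In the second case it succeeds at $\kappa_0$, by Lemma \ref{survival}.

Let $\kappa\leq\kappa_0$ be the stage of success, and let $G\subseteq\P_\kappa$ be generic below a condition witnessing this. Let $\delta$ be the least inaccessible cardinal above $\kappa$, and let $W=V_\delta[G]$. If there is no such $\delta$, let $W=V[G]$. Then $W$ is a transitive model of ZFC with no inaccessible cardinal above $\kappa$. By the definition of success, in $W$ the cardinal $\kappa$ is indestructibly supercompact and indestructibly latently compact.

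Now let $\gamma<\kappa$ be Mahlo in $W$. Then $\gamma$ is Mahlo in $V$, and by (T2) it is an active stage. By (K3), $\ell_\gamma>0$. After forcing with $\Q_\gamma$, the cardinal $\gamma$ fails test $\ell_\gamma$. By (T1), the later forcing adds no subsets to $\gamma$, to $P_\gamma\lambda_\gamma$ or to its power set. So in $W$ the cardinal $\gamma$ still fails test $\ell_\gamma$, and hence all higher tests.

On the other hand, suppose that $\R\in W$ is ${<}\gamma$-directed closed. By (T1), the trial from stage $\gamma$ on, followed by $\R$, is ${<}\gamma$-directed closed in $V[G_\gamma]$. By the minimality of $\ell_\gamma$, it forces that $\gamma$ passes every test below $\ell_\gamma$. This remains true when the extension is cut off at $\delta$. So in $W$ the cardinal $\gamma$ passes exactly the tests below $\ell_\gamma$, and it passes them indestructibly. This proves statement 1. Since $\ell_\gamma>0$, it also proves that
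\begin{equation}\label{latent}
\text{in $W$, every Mahlo cardinal is indestructibly latently compact.}
\end{equation}

From now on we work in $W$. For statement 3, suppose that $\gamma$ is $\lambda$-strongly compact and $\lambda^\gamma=\lambda$. By Lemma \ref{easy}, there is a $\gamma$-complete ultrafilter $F$ on $\B_{\gamma,\lambda}$. Let $W[r]$ be an extension by ${<}\gamma$-directed closed forcing that adds no $\gamma$-sequences of ordinals. The poset $\K_{\gamma,\lambda}$ is the same in $W[r]$ as in $W$. By (K2) in $W[r]$, its antichains have size at most $\gamma$, so they lie in $W$. Hence $\B_{\gamma,\lambda}$ is also unchanged, and $F$ is still a $\gamma$-complete ultrafilter on it. By \eqref{latent} and Lemma \ref{descend}, $\gamma$ is $\lambda$-strongly compact in $W[r]$.

For statement 2, recall that a supercompact cardinal is a limit of strong cardinals \cite{AC01}. Let $j:W\to N$ be a $2^{2^\kappa}$-supercompactness embedding for $\kappa$. In $N$, the cardinal $\kappa$ is $2^\kappa$-supercompact. It is also a limit of strong cardinals there, since $j$ fixes the strong cardinals below $\kappa$. So the normal measure derived from $j$ contains the set $A$ of those $\gamma<\kappa$ that are $2^\gamma$-supercompact limits of strong cardinals. By \eqref{latent} and Corollary \ref{criterion}, every member of $A$ is strongly compact. The members of $A$ that are limit points of $A$ also form a set of measure one, and each is a measurable limit of strongly compact cardinals.

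Finally, let $\gamma$ be any measurable limit of strongly compact cardinals, and force with any ${<}\gamma$-directed closed poset. By statement 1, $\gamma$ remains measurable. For $\beta<\gamma$, the forcing is ${<}\beta$-directed closed and adds no $\beta$-sequences of ordinals. So by statement 3, every strongly compact $\beta<\gamma$ remains strongly compact. Menas \cite{Men74} proved that a measurable limit of strongly compact cardinals is strongly compact, and therefore $\gamma$ is strongly compact in the extension.
\end{proof}

Cutting this model off at $\kappa$ gives the following. The posets and measures involved all have rank below $\kappa$, so nothing is lost in the cut.

\begin{corollary}
If a hypercompact cardinal is consistent, then universal indestructibility is consistent with a proper class of strongly compact cardinals $\gamma$ whose strong compactness is indestructible by all ${<}\gamma$-directed closed forcing.
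\end{corollary}

It remains to show that the hypothesis is the right one for forcing of this kind. A forcing notion has a \emph{gap} at $\delta$ if it factors as $\P_1*\dot\P_2$, where $\P_1$ is nontrivial, $|\P_1|<\delta$, and $\dot\P_2$ is forced to be ${\leq}\delta$-strategically closed. The Laver preparation and the iterations of \cite{AH99} have gaps, and our trial has one at $\omega_1$. We use the following theorem of Hamkins \cite{Ham01}.

\begin{gapthm}
Let $V[G]$ be an extension by forcing with a gap at $\delta$. Let $j:V[G]\to M[j(G)]$ be an ultrapower embedding of $V[G]$ with critical point above $\delta$, whose target is closed under $\delta$-sequences in $V[G]$. Then $M=V\cap M[j(G)]$, and $j\restriction X\in V$ for every $X\in V$.
\end{gapthm}

Hamkins \cite{Ham00} deduced that a cardinal which is indestructibly measurable after forcing with a gap below it was supercompact in the ground model. The next proof iterates his argument through the degrees of supercompactness.

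\begin{necessity}\label{necessity}
Let $V[G]$ be an extension by set forcing with a gap below $\kappa$. If in $V[G]$ the cardinal $\kappa$ is supercompact and universal indestructibility holds, then $\kappa$ is hypercompact in $V$.
\end{necessity}

\begin{proof}
We prove the following by induction on $\alpha$, for all $\gamma$ and all set forcing $\P$ with a gap below $\gamma$. Suppose that, in an extension $V[G]$ by $\P$,
\begin{enumerate}
\item[(a)] $\gamma$ is indestructibly $\eta$-supercompact, where $\eta=\beth_{\omega\cdot\alpha}(\gamma)^{V[G]}$, and
\item[(b)] whenever $\beta\leq\lambda<\gamma$ and $\beta$ is $\lambda$-supercompact, it is indestructibly so.
\end{enumerate}
Then $\gamma$ is $\alpha$-hypercompact in $V$. This is a first-order assertion about the forcing relation of $V$, and the theorem follows by taking $\gamma=\kappa$.

Fix $\xi<\alpha$. In $V[G]$, let $\nu=\beth_{\omega\cdot\xi}(\gamma)$ and $\mu=(2^{2^\nu})^+$, so that $\mu<\eta$. Given a cardinal $\theta>\max(\mu,\xi)$, let $g\subseteq\Coll(\mu,\theta)$ be $V[G]$-generic. The combined forcing still has a gap at some $\delta<\gamma$. By (a), $\gamma$ is $\mu$-supercompact in $V[G][g]$. Let
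\[
j:V[G][g]\to N=M[j(G*g)]
\]
be the ultrapower by a normal fine measure on $P_\gamma\mu$. Since $\theta$ now has size $\mu$, we have $j[\theta]\in N$ and $j(\gamma)>\theta$.

The models $V[G]$, $V[G][g]$ and $N$ have the same subsets of $(2^{2^\nu})^{V[G]}$. So $\nu=\beth_{\omega\cdot\xi}(\gamma)^N$, and $\gamma$ is $\nu$-supercompact in $N$. Statement (b) remains true in $V[G][g]$, because the collapse is ${<}\gamma$-directed closed and leaves $V_\gamma$ unchanged. By elementarity, (b) holds in $N$ with $j(\gamma)$ in place of $\gamma$. As $\nu<j(\gamma)$, it follows that $N$ satisfies both (a) and (b) for $\gamma$, with $\xi$ in place of $\alpha$.

Now $N$ is an extension of $M$ by forcing with a gap at $j(\delta)=\delta$. By the elementarity of $j\restriction V:V\to M$, the induction hypothesis holds in $M$ for every ordinal below $j(\alpha)$, and in particular for $\xi$. Hence $\gamma$ is $\xi$-hypercompact in $M$.

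By the Gap Forcing Theorem, $j[\theta]\in V\cap N=M$, and
\[
U=\{\,X\in\mathcal P(P_\gamma\theta)^V\mid j[\theta]\in j(X)\,\}
\]
belongs to $V$, where it is a normal fine measure. Since $j[\theta]\cap j(\gamma)=\gamma$ and $\ot(j[\theta]\cap j(\xi))=\xi$, the measure $U$ satisfies \eqref{los} for $\gamma$ and $\xi$. As $\xi<\alpha$ was arbitrary and $\theta$ was arbitrarily large, $\gamma$ is $\alpha$-hypercompact in $V$.
\end{proof}

The model $W$ of the Main Theorem is a gap forcing extension of $V$ or of $V_\delta$. So the two theorems together give an exact calibration.

\begin{corollary}
The following are equiconsistent over {\rm ZFC}.
\begin{enumerate}
\item There is a hypercompact cardinal.
\item For some $\kappa$, a poset with a gap below $\kappa$ forces that $\kappa$ is supercompact and universal indestructibility holds.
\item For some $\kappa$, a poset with a gap below $\kappa$ forces all the conclusions of the Main Theorem.
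\end{enumerate}
\end{corollary}

This answers the question of \cite{AH99} on the strength of a supercompact cardinal with universal indestructibility as far as gap forcing is concerned. It does not answer that question outright, since Theorem \ref{necessity} needs a ground model to be given.

\begin{question}
Does the consistency of a supercompact cardinal with universal indestructibility imply the consistency of a hypercompact cardinal?
\end{question}

We also fall short of full indestructibility for all degrees of strong compactness. Unless $\gamma$ is a measurable limit of strongly compact cardinals, our argument covers only forcing that adds no $\gamma$-sequences, because other forcing can enlarge the algebras $\B_{\gamma,\lambda}$.

\begin{question}
Can there be infinitely many strongly compact cardinals while every degree of strong compactness of every cardinal $\gamma$ is indestructible by all ${<}\gamma$-directed closed forcing?
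\end{question}

\end{document}
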